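\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IND}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Sparse Poisson Means Model with Arbitrary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the detection of a sparse mixture among $n$ independent Poisson counts with known null means. \citet{AW} found the detection boundary when the means are all much larger, or all much smaller, than $\log n$, and \citet{Chan} treated means of order $\log n$. We place no condition on the means, and give an explicit measure of information $\Psi$ such that all tests are powerless exactly when $\Psi\to0$, and some test is powerful exactly when $\Psi\to\infty$. When the fraction and the amplitude of the effects are unknown, a single test succeeds as soon as $\Psi\ge C\log\log n$. For standardized effects this order is optimal, whatever the null means in $[1,\infty)$. When the whole distribution of the effects is unknown, the information needed is of exact order $(\log n/\log(e+\lambda^{-1}\log n))^{1/4}$ if the means all equal $\lambda\ge1$, and at most $(\log n)^{1/4}(\log\log n)^2$ for arbitrary means in $[1,\infty)$.

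\medskip
\noindent{\em Keywords:} Sparse Poisson means model, detection boundary, adaptive testing, Hellinger distance, Poisson mixtures, chi-squared test.
\end{abstract}

\section{Introduction}

Let $P_\lambda$ denote the Poisson distribution with mean $\lambda$. In the sparse Poisson means model of \citet{AW}, one observes independent counts
\begin{equation}\label{model}
X_i\sim(1-\eps)P_{\lambda_i}+\tfrac\eps2P_{\lambda_i'}+\tfrac\eps2P_{\lambda_i''},\qquad
\lambda_i'=\lambda_i+\Delta_i,\quad \lambda_i''=(\lambda_i-\Delta_i)_+,
\end{equation}
in cells $i=1,\dots,n$. The null means $\lambda_i>0$ are known, the effects $\Delta_i$ are nonnegative, and the task is to test $H_0:\eps=0$ against $H_1:\eps>0$. We take $\eps\le1/2$, and every parameter may vary with $n$.

Problems of this kind arise when binned event counts, or sequencing reads, are compared with a baseline. The baseline often spans several orders of magnitude, so that low and high counts occur in the same data set. This calls for a theory that does not depend on where the $\lambda_i$ lie.

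For $\eps=n^{-\beta}$ with $\beta>1/2$, \citet{AW} identified two regimes. If $\min_i\lambda_i\gg\log n$, the detection boundary is that of the normal model \citep{Ing97,DJ}, and the higher criticism attains it. If $\lambda_i\ge1$ and $\max_i\lambda_i\ll\log n$, the boundary is different, and Bonferroni's method attains it. The closest later work is that of \citet{Chan}. For a fixed ratio between alternative and null means, he finds the boundary for equal means proportional to $\log n$, and for random means of that order with a smooth, convex large deviation rate function. In the latter case he shows that the higher criticism is suboptimal and that a thresholded version is optimal. General theories are given by \citet{CW} and \citet{Kot} for identically distributed data, and by \citet{Kip} for moderate deviations. \citet{KCG} allow arbitrary null means, but for separation in sup norm. For equal means, \citet{BCW} show that counting observations in intervals detects any Poisson mixture, with a sample size within a polylogarithmic factor of the optimum.

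The boundaries of \citet{AW} and \citet{Chan} determine the critical $\eps$ up to a factor $n^{o(1)}$, each for a special family of null means. Here we treat all null means, determine the critical $\eps$ up to a constant factor, and find what it costs not to know the alternative. Our yardstick is the Hellinger information
\[
\cH=\sum_{i=1}^nH^2(P_{\lambda_i},Q_i),\qquad H^2(P,Q)=\sum_x\big(\sqrt{P(x)}-\sqrt{Q(x)}\big)^2,
\]
where $Q_i$ is the law of $X_i$ under the alternative. We evaluate $\cH$ up to universal constants in Proposition~\ref{prp:info}. The amount of information that a test needs then depends on what is unknown:
\begin{center}
\begin{tabular}{llll}
unknown & null means & information needed & Propositions\\ \hline
nothing & arbitrary & $\cH\to\infty$ & \ref{prp:info}\\
fraction and amplitude & arbitrary & $\cH\asymp\log\log n$ & \ref{prp:lower}(a), \ref{prp:adapt}\\
law of the effects & equal to $\lambda$ & $\cH\asymp\sqrt{\kappa_n(\lambda)}$ & \ref{prp:lower}(b), \ref{prp:chi}\\
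law of the effects & arbitrary & $\cH=(\log n)^{1/4+o(1)}$ at worst & \ref{prp:lower}(b), \ref{prp:env}
\end{tabular}
\end{center}
Here
\[
\kappa_n(\lambda)=\bigg(\frac{\log n}{\log(e+\lambda^{-1}\log n)}\bigg)^{1/2}.
\]
The lower bound in the second row, and the last two rows, assume $\lambda_i\ge1$, as \citet{AW} do throughout.

Several ingredients are borrowed. The role of $\cH$ is classical, and \citet{CW} made it the basic tool for sparse mixtures. Clipped likelihood ratios go back to \citet{Huber}, and adaptation by a union of robust tests to \citet{LeCam}. An iterated logarithm as the price of adaptation appears in Gaussian models in \citet{Spo} and \citet{Ing01}. The square root in $\sqrt{\kappa_n}$ is the familiar rate for testing against an orthant \citep{Bar,WWG}. A single score that serves all sparsity levels is also used by \citet{HHCC}.

Section~\ref{sec:bound} contains the information bounds and Section~\ref{sec:tests} the tests that match them. All proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:one} covers one-sided effects, and Section~\ref{sec:disc} lists what remains open.

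\section{Information Bounds}\label{sec:bound}

The risk of a test over a class of alternatives is its level plus its largest probability of type II error over the class. The test is \emph{asymptotically powerful} if the risk tends to $0$, and \emph{asymptotically powerless} if the risk is at least $1-o(1)$. The letters $c,C$ denote positive universal constants whose values may change, and all limits are uniform in the null means.

\subsection{A criterion for all regimes}

Write $\E_\lambda$ for expectation under $P_\lambda$, and let
\[
L_{\lambda,\mu}(x)=\frac{P_\mu(x)}{P_\lambda(x)}=e^{\lambda-\mu}(\mu/\lambda)^x,\qquad \varphi(v)=\min(v^2,v),\qquad
T(\eps,\lambda,\mu)=\E_\lambda\varphi\big(\eps(L_{\lambda,\mu}/2-1)_+\big).
\]
Since $L_{\lambda,\mu}$ is monotone, $T$ is an explicit combination of Poisson tail probabilities with means $\lambda$, $\mu$ and $\mu^2/\lambda$. Define
\[
\Psi=\Psi(\eps,\Delta)=\sum_{i=1}^n\psi_i,\qquad
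\psi_i=\eps^2\min\Big(\frac{\Delta_i^4}{\lambda_i^2},\Delta_i^2,1\Big)+T(\eps,\lambda_i,\lambda_i')+T(\eps,\lambda_i,\lambda_i'').
\]

\begin{prp}\label{prp:info}
In the model \eqref{model}, with any $\lambda_i>0$ and $\Delta_i\ge0$, we have $c\Psi\le\cH\le C\Psi$. All tests are asymptotically powerless if and only if $\Psi\to0$, and some test is asymptotically powerful if and only if $\Psi\to\infty$.
\end{prp}

\subsection{Dense and sparse regimes}

To first order, $\Psi$ has a closed form. Let $a_i=\Delta_i/\sqrt{\lambda_i}$ be the standardized effect, put $\phi_p(u)=u^p-1-p(u-1)$, and set
\[
\tilde\psi_i=\begin{cases}\eps^2a_i^4,&a_i\le1,\\[2pt]
\displaystyle\max_{\mu\in\{\lambda_i',\lambda_i''\}}\ \min_{1\le p\le2}\ \eps^p\exp\big(\lambda_i\phi_p(\mu/\lambda_i)\big),&a_i>1.\end{cases}
\]

\begin{prp}\label{prp:first}
If $\lambda_i\ge1$ for all $i$ and $\eps\ge1/n$, then $\Psi=n^{o(1)}\sum_i\tilde\psi_i$, uniformly in all the parameters.
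\end{prp}

Take $\eps=n^{-\beta}$. If $a_i=n^s$ with $s<0$, the sum is $n^{1-2\beta+4s}$, which gives the dense boundary of \citet{AW}. If $a_i=\sqrt{2r\log n}$ and $\min_i\lambda_i\gg\log n$, the critical $\beta$ is $\min_p\{1/p+r(p-1)\}$, which is the normal boundary. If instead $\lambda_i\sim\alpha\log n$ uniformly in $i$, the critical $\beta$ is
\[
\max_\pm\ \min_{1\le p\le2}\ \frac{1+\alpha\phi_p(u_\pm)}p,\qquad u_\pm=\big(1\pm\sqrt{2r/\alpha}\big)_+,
\]
the larger of two curves of \citet{Chan}. Proposition~\ref{prp:first} applies equally to any mixture of these regimes.

\subsection{Unknown effects}

To let the effects have any distribution, we consider the model
\begin{equation}\label{modelG}
X_i\sim Q_i=\int P_{\mu_i(t)}\,G(dt),\qquad \mu_i(t)=\big(\sqrt{\lambda_i}+t\big)_+^2,
\end{equation}
where $G$ is an arbitrary probability distribution on $\mathbb R$ and the null is $G=\delta_0$. This is the variance-stabilizing scale, used for sparse Poisson alternatives by \citet{DK}. When the means are equal, \eqref{modelG} contains every Poisson mixture.

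\begin{prp}\label{prp:lower}
\emph{(a)} Let $\lambda_i\ge1$ be arbitrary. All tests are asymptotically powerless over the class of alternatives \eqref{model} with $\Delta_i=a\sqrt{\lambda_i}$, where $(\eps,a)$ ranges over the pairs with $\Psi\ge c\log\log n$.

\emph{(b)} Let $\lambda_i=\lambda\ge1$ for all $i$, and let $B_n\ll\sqrt{\kappa_n(\lambda)}$. All tests are asymptotically powerless over the class of alternatives \eqref{modelG} with $\cH\ge B_n$.
\end{prp}

\section{Tests}\label{sec:tests}

We first build a test for given parameters that keeps its power when they increase. A Bonferroni combination of such tests matches Proposition~\ref{prp:lower}(a). Two further tests handle the model \eqref{modelG}. A \emph{score} is a family $s=(s_i)$ of functions of a count, and its statistic is
\[
S(s)=\sum_i\big(s_i(X_i)-\E_{\lambda_i}s_i\big).
\]

\subsection{The score test}

For $\lambda<1$, let $\chi_\lambda(x)=\IND{x\ge2}+\lambda\IND{x=0}$. For $\lambda\ge1$, let $j=\lfloor\lambda\rfloor-\lfloor\sqrt\lambda\rfloor$ and $k=\lfloor\lambda\rfloor+\lfloor\sqrt\lambda\rfloor$, and let
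\[
\xi_\lambda(x)=\frac{\IND{x>k}}{\sqrt\lambda P_\lambda(k)},\qquad \chi_\lambda(x)=\frac{\IND{x\le j}}{\sqrt\lambda P_\lambda(j)}+\xi_\lambda(x).
\]
The function $\chi_\lambda$ is a bounded substitute for a term of Pearson's statistic. Given $(\eps,\Delta)$, put
\[
\delta_i=\frac{\Delta_i^2}{\lambda_i\vee1}\wedge1,\qquad v_i=(\lambda_i\wedge1)^2,\qquad \gamma_i=\eps\Big(\frac{\delta_i}{v_i}\wedge1\Big),
\]
and define three scores:
\[
s_i^\circ=\gamma_i\chi_{\lambda_i},\qquad s_i'=\eps\big(L_{\lambda_i,\lambda_i'}/2-1\big)_+\wedge1,\qquad s_i''=\eps\big(L_{\lambda_i,\lambda_i''}/2-1\big)_+\wedge1.
\]
The \emph{score test} for $(\eps,\Delta)$ rejects when one of $S(s^\circ),S(s'),S(s'')$ exceeds $c_1\Psi(\eps,\Delta)$, where $c_1$ is a small universal constant.

\begin{prp}\label{prp:score}
Let $\Psi=\Psi(\eps,\Delta)>0$. The score test has level at most $3e^{-c\Psi}$. Its probability of type II error is at most $C/\Psi$ under every alternative \eqref{model} with fraction $\tilde\eps\ge\eps$ and effects $\tilde\Delta_i\ge\Delta_i$.
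\end{prp}

\subsection{Multiple testing: Bonferroni over score tests}

Suppose that $\Delta_i=\Delta_i(t)$, where each $\Delta_i(\cdot)$ is a known, continuous, nondecreasing function on $[0,\infty)$ and the amplitude $t$ is unknown. Examples are standardized effects $t\sqrt{\lambda_i}$, fold changes $t\lambda_i$ and shifts $t$. Fix a large constant $C_1$. For $\eps_j=2^{-j}$, $1\le j\le1+\log_2n$, let $t_j$ be the smallest $t$ with $\Psi(\eps_j,\Delta(t))\ge C_1\log\log n$, skipping $j$ if there is none. Reject if the score test for some $(\eps_j,\Delta(t_j))$ rejects.

\begin{prp}\label{prp:adapt}
For any $\lambda_i>0$, this test is asymptotically powerful over the class of all $(\eps,t)$ with $\Psi(\eps,\Delta(t))\ge4C_1\log\log n$.
\end{prp}

To first order, the functions $\Delta_i(\cdot)$ need not be known.

\begin{prp}\label{prp:profile}
Let $1\le\lambda_1\le\dots\le\lambda_n$. There is a test, depending only on the null means, that is asymptotically powerful whenever $\Psi\ge n^\eta$ for some fixed $\eta>0$ and the sequence $(a_i)$ consists of $n^{o(1)}$ monotone stretches.
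\end{prp}

This covers all the parameterizations of \citet{AW}, dense and sparse. Some restriction on $(a_i)$ is unavoidable. To see this, take equal means and $\eps=1/2$, and let the $a_i$ be independent Bernoulli with parameter $n^{-0.6}$. Then $\Psi\asymp n^{0.4}$ with high probability. Yet the data marginally follow \eqref{model} with $\eps=n^{-0.6}/2$ and $a_i=1$, which is undetectable.

\subsection{The smoothed chi-squared test}

In the rest of this section the model is \eqref{modelG}, $\lambda_i\ge1$, and $\omega=\omega_n\to\infty$. The \emph{bulk test} rejects when $|S(\chi)|\vee|S(\xi)|>\omega\sqrt n$, where $\chi=(\chi_{\lambda_i})$ and $\xi=(\xi_{\lambda_i})$.

Let the means all equal $\lambda$, and write $P=P_\lambda$. Let $x_+$ be the largest integer with $nP([x_+,\infty))\ge1$, and $x_-$ the smallest with $nP([0,x_-])\ge1$. The \emph{tail test} rejects when one of the four sets
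\[
I=[x_+,\infty),\quad(x_+,\infty),\quad[0,x_-],\quad[0,x_-)
\]
contains more than $\omega\,(nP(I)\vee1)$ observations.

Between the tails, we average the Pearson residuals of the histogram of the $X_i$ over windows that shrink near $x_\pm$. Let $q=\lfloor\sqrt\lambda/\log n\rfloor$, and consider the integer intervals $\cR=[x_-,x_+]$ and $\cR_0=[x_-+q,x_+-q]$. Define $A:\mathbb R^{\cR}\to\mathbb R^{\cR_0}$ by
\[
(Az)(x)=\frac1{2w(x)+1}\sum_{|j|\le w(x)}z(x+j),\qquad w(x)=\lfloor\sqrt x\rfloor\wedge(x-x_-)\wedge(x_+-x).
\]
With $R_i(x)=(\IND{X_i=x}-P(x))/\sqrt{P(x)}$ for $x\in\cR$, set
\[
U=\frac1{n-1}\sum_{i\ne j}(AR_i)^\top(AR_j).
\]
The \emph{smoothed chi-squared test} rejects if the bulk test or the tail test rejects, or if $U>\omega\sqrt{\kappa_n(\lambda)}$.

\begin{prp}\label{prp:chi}
Let $\lambda_i=\lambda\ge1$ for all $i$. The smoothed chi-squared test is asymptotically powerful over the class of all $G$ with $\cH\ge C\omega^2\sqrt{\kappa_n(\lambda)}$.
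\end{prp}

Since $\omega$ may grow arbitrarily slowly, this matches Proposition~\ref{prp:lower}(b).

\subsection{The envelope test}

Now let the $\lambda_i\ge1$ be arbitrary. Write $L_t(i,x)=L_{\lambda_i,\mu_i(t)}(x)$ and
\[
\bar\varphi(v)=\max_{0\le s\le1}(2sv-s^2)=\begin{cases}v^2,&0\le v\le1,\\2v-1,&v>1.\end{cases}
\]
Define $N(t)$ and the score $s_t$ by
\begin{equation}\label{N}
\sum_i\E_{\lambda_i}\bar\varphi\big(L_t(i,\cdot)/N(t)\big)=1,\qquad s_t=(L_t/N(t))\wedge1.
\end{equation}
Thus $1/N(t)$ is roughly the smallest detectable fraction of effects of size $t$. Let $\cE=\{(i,x):|\sqrt x-\sqrt{\lambda_i}|>\sqrt{\log n}\}$, and let $\cT$ be the finite grid constructed in Lemma~\ref{lem:grid} below, which depends only on the null means. Put $\cS=\{s_t:t\in\cT\}\cup\{\mathbf 1_\cE\}$, and let $\bar s$ be the pointwise maximum of the scores in $\cS$. With $\omega=(\log\log n)^{1/4}$, the \emph{envelope test} rejects if the bulk test rejects, or if
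\[
\max_{s\in\cS}S(s)>\log\log n\qquad\text{or}\qquad S(\bar s)>\omega\sqrt{|\cS|}.
\]

\begin{prp}\label{prp:env}
For any $\lambda_i\ge1$, the envelope test is asymptotically powerful over the class of all $G$ with $\cH\ge(\log n)^{1/4}(\log\log n)^2$.
\end{prp}

\section{Proofs}\label{sec:proofs}

We write $\E_{H_0},\E_{H_1}$ for expectation under the null and the alternative, and drop the index $i$ when a single cell is considered. The \emph{shift} of a statistic is its mean under the alternative minus its mean under the null. Throughout, $n$ is large enough.

\subsection{Preliminaries}

For $u,v\ge0$ and $z\ge-1$,
\begin{equation}\label{phi}
\varphi(u)+\varphi(v)\le\varphi(u+v)\le4\varphi(u)+4\varphi(v),\qquad c\,\varphi(|z|)\le(\sqrt{1+z}-1)^2\le\varphi(|z|).
\end{equation}
With $u=\mu/\lambda$, direct summation gives
\begin{equation}\label{moments}
L_{\lambda,\mu}^pP_\lambda=e^{\lambda\phi_p(u)}P_{\lambda u^p},\qquad \E_\lambda[L_{\lambda,\mu}L_{\lambda,\nu}]=e^{(\mu-\lambda)(\nu-\lambda)/\lambda}.
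\end{equation}
Let $h(u)=u\log u-u+1\ge(\sqrt u-1)^2$. By Chernoff's bound, the tail of $P_\lambda$ from $x$ onward, on the side away from $\lambda$, has mass at most
\begin{equation}\label{chernoff}
e^{-\lambda h(x/\lambda)}\le e^{-(\sqrt x-\sqrt\lambda)^2}.
\end{equation}
We use repeatedly that $P_\mu$ is stochastically increasing in $\mu$.

\begin{lem}\label{lem:chi}
We have $0\le\chi_\lambda\le C$. For all $\mu\ge0$, the function $b(\mu)=\E_\mu\chi_\lambda-\E_\lambda\chi_\lambda$ satisfies
\[
b(\mu)\ge c\Big(\frac{(\mu-\lambda)^2}{\lambda\vee1}\wedge1\Big),\qquad \E_\mu\chi_\lambda^2\le C\big((\lambda\wedge1)^2+b(\mu)\big).
\]
\end{lem}

\begin{proof}
If $\lambda<1$, then $b'(\mu)=(\mu-\lambda)e^{-\mu}$, which gives the first inequality. The second follows from $\E_\mu\chi_\lambda^2\le\lambda^2+(\mu^2\wedge1)$.

Let $\lambda\ge1$. Both $j$ and $k$ are within $2\sqrt\lambda$ of $\lambda$, so $\chi_\lambda\le C$ by Stirling's formula, and the second inequality will follow from $b\ge0$. We have
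\[
b'(\mu)=\lambda^{-1/2}L_{\lambda,\mu}(j)\big((\mu/\lambda)^{k-j}-1\big),
\]
which has the sign of $\mu-\lambda$. If $\mu=\lambda+z\sqrt\lambda$ with $|z|\le1/2$, then $\log L_{\lambda,\mu}(j)\ge-2|z|-z^2$. Also $|(\mu/\lambda)^{k-j}-1|\ge|z|/2$, because $k-j\ge\sqrt\lambda$. Hence $|b'(\mu)|\ge c|\mu-\lambda|/\lambda$ on this range, and we integrate.
\end{proof}

In the next lemma, $d=\min(\Delta^4/\lambda^2,\Delta^2,1)$, $T'=T(\eps,\lambda,\lambda')$ and $T''=T(\eps,\lambda,\lambda'')$.

\begin{lem}\label{lem:scores}
The scores $s^\circ,s',s''$ take values in $[0,C]$, and their null second moments are at most $C\eps^2d$, $T'$ and $T''$. Under an alternative with $\tilde\eps\ge\eps$ and $\tilde\Delta\ge\Delta$:
\begin{enumerate}
\item[(i)] $s^\circ$ has a shift $m\ge c\eps^2d$ and second moment at most $Cm$;
\item[(ii)] $s'(X)$ is stochastically larger than a variable with mean $\E_\lambda s'+T'$ and second moment at most $2T'$, and likewise for $s''$ and $T''$.
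\end{enumerate}
\end{lem}

\begin{proof}
Checking $\lambda<1$ and $\lambda\ge1$ separately shows that $d=\min(\delta^2/v,\delta)$. Therefore $\gamma^2v\le\gamma\eps\delta=\eps^2d$. By Lemma~\ref{lem:chi}, $\chi_\lambda$ has shift $\tilde b=\frac{\tilde\eps}2(b(\tilde\lambda')+b(\tilde\lambda''))\ge c\eps\delta$. Its second moment is at most $Cv$ under the null and $C(v+\tilde b)$ under the alternative. Multiplying $\chi_\lambda$ by $\gamma\le1$ gives the claims on $s^\circ$.

Write $L=L_{\lambda,\lambda'}$. The bound $\E_\lambda s'^2\le T'$ is immediate. For $z\ge0$, the set $I=\{s'>z\}$ is an upper tail on which $L>2$. Its probability under the alternative is therefore at least
\[
(1-\tilde\eps)P_\lambda(I)+\tfrac{\tilde\eps}2P_{\lambda'}(I)\ge P_\lambda(I)+\eps\E_\lambda[(L/2-1)\mathbf 1_I].
\]
As a function of $z$, the right side is the survival function of a nonnegative variable. That variable has mean $\E_\lambda s'+\E_\lambda[\eps(L/2-1)s']=\E_\lambda s'+T'$ and second moment at most $\E_\lambda s'^2+T'$. For $s''$, use lower tails.
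\end{proof}

\begin{lem}\label{lem:L2}
There is $c_0\in(0,1)$ such that, if $\lambda\ge1$, $\eps\le n^{-1/4}$ and $3\le a\le c_0\kappa_n(\lambda)$, then $T(\eps,\lambda,\lambda+a\sqrt\lambda)\ge\eps^2e^{a^2}/32$.
\end{lem}

\begin{proof}
Let $u=1+a/\sqrt\lambda$, $L=L_{\lambda,\lambda u}$ and $\nu=\lambda u^2$. By \eqref{moments},
\[
T\ge\tfrac1{16}\eps^2\E_\lambda\big[L^2\IND{4\le L\le1/\eps}\big]=\tfrac1{16}\eps^2e^{a^2}P_\nu(4\le L\le1/\eps).
\]
We have $P_\nu(L<4)\le16e^{-a^2}\le1/4$. Since $\E_\nu L^{-1}=e^{-a^2}\le1$,
\[
\E_\nu(\log L)_+\le\lambda(u^2\log u-u+1)+1\le Ca^2\log(e+a/\sqrt\lambda)\le Cc_0^2\log n.
\]
For small $c_0$, Markov's inequality gives $P_\nu(L>n^{1/4})\le1/4$.
\end{proof}

For the model \eqref{modelG}, regard functions of $(i,x)$ as elements of $L^2(\mathsf P)$, where $\mathsf P(i,x)=P_{\lambda_i}(x)$ has total mass $n$. Write $\ip\cdot\cdot$ and $\|\cdot\|$ for the corresponding pairing and norm, and set
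\[
f=\int L_t\,G(dt)-1,\qquad g=\int_{|t|>1}L_t\,G(dt),\qquad \rho=f-g.
\]

\begin{lem}\label{lem:bulk}
The bulk test has level $o(1)$. Its power tends to one, uniformly over all $G$ with $\|\rho\|\ge C\omega$.
\end{lem}

\begin{proof}
Let $m_1=\int_{|t|\le1}t\,dG$, $m_2=\int(t^2\wedge1)\,dG$ and $Z=(x-\lambda)/\sqrt\lambda$. For $|t|\le1$, the standardized effect is $a=2t+t^2/\sqrt\lambda$, so $|t|\le|a|\le3|t|$. Also
\[
\E_\lambda(L_t-1-aZ)^2=e^{a^2}-1-a^2\le Ct^4.
\]
Hence, in each cell, $\E_\lambda(\rho-2m_1Z)^2\le Cm_2^2$, while $\E_\lambda g\le m_2$. In particular $\|\rho\|\le C\sqrt n(|m_1|+m_2)$.

By Lemma~\ref{lem:chi}, $S(\chi)$ has shift at least $cnm_2$. Since $\E_\lambda[\xi_\lambda Z]=1$ and $\xi_\lambda$ is bounded, $S(\xi)$ has shift $2nm_1+O(nm_2)$. So if $\|\rho\|\ge C\omega$ with $C$ large, one of the two shifts exceeds $2\omega\sqrt n$ in absolute value. Both statistics have variance $O(n)$ under every hypothesis, and Chebyshev's inequality applies.
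\end{proof}

\subsection{Proof of Proposition~\ref{prp:info}}

Fix a cell, and let $P=P_\lambda$, $L'=L_{\lambda,\lambda'}$, $L''=L_{\lambda,\lambda''}$ and $D=(L'+L'')/2-1$. By \eqref{phi}, $H^2\le\E_\lambda\varphi(\eps|D|)$.

{\bf Upper bound.} If $d=\Delta^4/\lambda^2=a^4$, then $\Delta\le\lambda$ and $a\le1$. In that case \eqref{moments} gives
\begin{equation}\label{near}
H^2\le\eps^2\E_\lambda D^2=\eps^2(\cosh a^2-1)\le\eps^2a^4.
\end{equation}
In the other cases we claim that
\[
|D|\le\sqrt d+(L'/2-1)_++(L''/2-1)_+.
\]
This is clear if $d=1$. Otherwise $d=\Delta^2$, $\lambda<\Delta<1$ and $\lambda''=0$. Then $|D(0)|=|(e^\lambda+e^{-\Delta})/2-1|\le\Delta$. For $x\ge1$, we have $D=L'/2-1\ge e^{-\Delta}-1\ge-\Delta$, because $\lambda'\ge2\lambda$. The claim follows, and with \eqref{phi} it gives $H^2\le C\psi$.

{\bf Lower bound.} By Lemma~\ref{lem:scores}, $s=s^\circ+s'+s''$ is bounded by $C$, has shift at least $c\psi$, and has null second moment at most $C\psi$. Use the Cauchy--Schwarz inequality and $(\sqrt P+\sqrt Q)^2\le8P+2(\sqrt Q-\sqrt P)^2$ to get
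\[
c\psi^2\le H^2\sum_xs^2(\sqrt P+\sqrt Q)^2\le CH^2(\psi+H^2).
\]
Hence $H^2\ge c\psi$.

{\bf Risk.} The smallest risk lies between $1-\sqrt{1-\varrho^2}$ and $\varrho$, where $\varrho=\prod_i(1-H_i^2/2)$ is the Hellinger affinity. Since $H_i^2\le2\eps\le1$, we have $e^{-\cH}\le\varrho\le e^{-\cH/2}$, and both equivalences follow.

\subsection{Proof of Proposition~\ref{prp:first}}

If $a\le1$, then $d=a^4$ and $\eps^2a^4\le\psi\le CH^2\le C\eps^2a^4$ by \eqref{near}. If $a>1$, then $d=1$. For $\mu\in\{\lambda',\lambda''\}$, let $L=L_{\lambda,\mu}$, $u=\mu/\lambda$ and
\[
M=\min_{1\le p\le2}\E_\lambda(\eps L)^p=\min_{1\le p\le2}\eps^pe^{\lambda\phi_p(u)}\ge\eps^2.
\]
Since $T\le\E_\lambda\varphi(\eps L)\le C(\eps^2+T)$ and $\E_\lambda\varphi(\eps L)\le M$, it suffices to show that $\E_\lambda\varphi(\eps L)\ge n^{-o(1)}M$. The two sides are equal if $\mu=0$, so let $\mu>0$.

Let $p$ be the minimizer, let $W=\log(\eps L)$, and let $\E_*$ be expectation under $P_{\lambda u^p}$. By \eqref{moments},
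\begin{equation}\label{tilt}
\E_\lambda\varphi(\eps L)=M\,\E_*\exp\big(-(2-p)W_--(p-1)W_+\big).
\end{equation}
Optimality of $p$ gives $\E_*W\ge0$ if $p<2$, and $\E_*W\le0$ if $p>1$. The exponent in \eqref{tilt} is therefore at least $-|W-\E_*W|$. Now $\E_*W=B-\log(1/\eps)$ and $\Var_*W=V$, where
\[
B=\lambda(u^p\log u-u+1)\ge\lambda h(u),\qquad V=\lambda u^p\log^2u.
\]
For $u\le e^2$, we have $V\le C\lambda h(u)$. For $u>e^2$, we have $B\ge\frac12\lambda u^p\log u\ge u$. In both cases $V\le CB\log(e+B)$.

If $B\le2\log n$, Jensen's inequality bounds the last expectation in \eqref{tilt} from below by $e^{-\sqrt V}=n^{-o(1)}$. If $B>2\log n$, then $\E_*W\ge B/2$ and $p=1$. The expectation is then at least the probability that $W\ge0$, which is at least $1-4V/B^2\ge1/2$.

\subsection{Proof of Proposition~\ref{prp:lower}}

In each part we put a prior on the class and show that the averaged likelihood ratio $\Lambda$ satisfies $\E_{H_0}\Lambda^2\to1$. This suffices, because every test has risk at least $1-\frac12(\E_{H_0}\Lambda^2-1)^{1/2}$.

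{\bf Part (a).} Let $K=\lfloor(\log n)^{1/8}\rfloor$ and $B=\frac12\log K$. For $k=1,\dots,K$, take the standardized effect $\alpha_k=kK$ and the fraction $\eps_k=(B/n)^{1/2}e^{-\alpha_k^2/2}$. Lemma~\ref{lem:L2} applies to every cell, since $\kappa_n(\lambda)\ge c\sqrt{\log n/\log\log n}$ for $\lambda\ge1$. So each of these alternatives has $\Psi\ge B/32\ge c\log\log n$.

Both components of the $k$th alternative have standardized effect at most $\alpha_k$ in absolute value. By \eqref{moments}, the likelihood ratios $\Lambda_k$ thus satisfy
\[
\E_{H_0}\Lambda_k\Lambda_l\le\big(1+\eps_k\eps_le^{\alpha_k\alpha_l}\big)^n\le\exp\big(Be^{-(\alpha_k-\alpha_l)^2/2}\big).
\]
Under the uniform prior, $\E_{H_0}\Lambda^2\le e^B/K+\exp(Be^{-K^2/2})\to1$.

{\bf Part (b).} We may assume $B_n\to\infty$. Let $m=\lceil C_2B_n\rceil$ with $C_2$ large, and $K=\lfloor c_0\kappa_n(\lambda)/(6m)\rfloor$, so that $m/K\to0$. Draw $\alpha_1,\dots,\alpha_m$ independently, with $\alpha_j/3$ uniform on $\{(2j-1)K+1,\dots,2jK\}$. Put
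\[
\eps_j=n^{-1/2}e^{-\alpha_j^2/2},\qquad \bar\eps=\sum_j\eps_j\le n^{-1/2},\qquad Q=(1-\bar\eps)P_\lambda+\sum_j\eps_jP_{\lambda+\alpha_j\sqrt\lambda}.
\]
Write $L_j=L_{\lambda,\lambda+\alpha_j\sqrt\lambda}$, so that $f=Q/P_\lambda-1=\sum_j\eps_jL_j-\bar\eps$. By \eqref{phi}, $\sum_j\varphi(\eps_jL_j)\le4\varphi(|f|)+4\bar\eps^2$. By Lemma~\ref{lem:L2}, $\E_\lambda\varphi(\eps_jL_j)\ge1/(32n)$. Hence $\cH\ge c(m/128-1)\ge B_n$ for every draw.

If $(\alpha_j')$ is an independent copy, \eqref{moments} gives
\[
\E_{H_0}\Lambda^2\le\E\exp\Big(\sum_{j,l}e^{-(\alpha_j-\alpha_l')^2/2}\Big).
\]
The terms with $j\ne l$ add up to at most $m^2e^{-K^2}\to0$. The terms with $j=l$ are independent, lie in $[0,1]$, and have mean at most $C/K$. Therefore $\E_{H_0}\Lambda^2\le(1+o(1))(1+C/K)^m\to1$.

\subsection{Proof of Proposition~\ref{prp:score}}

By Lemma~\ref{lem:scores}, each of the three statistics has bounded summands and null variance at most $C\Psi$. Bernstein's inequality gives the level.

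One of $\sum_i\eps^2d_i$, $\sum_iT_i'$ and $\sum_iT_i''$ is at least $\Psi/3$. By Lemma~\ref{lem:scores} again, the corresponding statistic is, under the alternative, stochastically at least a variable with some mean $m\ge c\Psi$ and variance at most $Cm$. Take $c_1=c/2$ and apply Chebyshev's inequality.

\subsection{Proof of Proposition~\ref{prp:adapt}}

The $t_j$ are well defined because $\Psi$ is continuous in $t$. By Proposition~\ref{prp:score}, the level is at most $3(1+\log_2n)(\log n)^{-cC_1}$, which tends to zero for large $C_1$.

Let $(\eps,t)$ be in the class. As $\Psi\le2n\eps$, we have $\eps\ge1/n$, so $\eps_j\le\eps<2\eps_j$ for some $j$. Since $\varphi(v/2)\ge\varphi(v)/4$, we get $\Psi(\eps_j,\Delta(t))\ge C_1\log\log n$, that is, $t_j\le t$. By Proposition~\ref{prp:score}, the $j$th score test accepts with probability at most $C/\log\log n$.

\subsection{Proof of Proposition~\ref{prp:profile}}

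Let $\mathcal G=\{2^{-k}:0\le k\le\log_2n\}\cup\{\sqrt k:1\le k\le C_3\log^2n\}$, with $C_3$ large. Consider the score tests with fraction $\eps_j$ and effects $a\sqrt{\lambda_i}\IND{i\in I}$, where $a\in\mathcal G$ and $I$ is an interval of indices. Keep those with $\Psi\ge\log^2n$, and reject if one of them does. There are at most $n^3$ tests, so the level is $o(1)$.

Under the alternative, $\eps\ge1/n$ as before. Round each $a_i$ down to $\mathcal G\cup\{0\}$. The cells rounded to zero contribute $o(1)$ to $\sum_i\tilde\psi_i$. In the other cells, $\tilde\psi_i$ loses at most a constant factor, for the following reasons.
\begin{itemize}
\item For $a_i<\sqrt2$, we have $\tilde\psi_i\asymp\eps^2a_i^4$.
\item With $u=(1\pm a/\sqrt\lambda)_+$, we have $|\partial_a\lambda\phi_p(u)|\le p\sqrt\lambda\,|u^{p-1}-1|\le2a$. So $\log\tilde\psi_i$ is $1$-Lipschitz in $a_i^2$ on $a_i>1$.
\item For $a\ge\max\mathcal G$, we have $\lambda h(1+a/\sqrt\lambda)\ge ca\ge\log(1/\eps)$. The minimum over $p$ is then at $p=1$, and $\tilde\psi_i$ takes its largest value $\eps$.
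\end{itemize}
The rounded sequence is constant on each of $n^{o(1)}$ intervals. By Proposition~\ref{prp:first}, one of these intervals carries information at least $n^{\eta-o(1)}$, and it still does when $\eps$ is rounded down to some $\eps_j$. Proposition~\ref{prp:score} applies to the corresponding test.

\subsection{Proof of Proposition~\ref{prp:chi}}

Write $\kappa=\kappa_n(\lambda)$, and let $|\cdot|_2$ be the Euclidean norm.

{\bf The operator $A$.} We claim that
\begin{equation}\label{A}
\|A\|_{\rm op}\le C,\qquad \|A\|_{\rm F}^2\le C\kappa,\qquad nP(\cR_0^c)\le C.
\end{equation}
The first bound is the Hardy--Littlewood maximal inequality on $\ell^2(\mathbb Z)$.

By \eqref{chernoff}, $|\sqrt x-\sqrt\lambda|\le\sqrt{\log n}$ on $\cR$. If $\lambda<\log n$, the bound $\lambda h(x_+/\lambda)\le\log n$ gives moreover $x_+\le C\kappa^2$. Thus $\sqrt{x_+}-\sqrt{x_-}\le C\kappa$ in all cases. Also $(x_+-x_-)/(q+1)\le C(\log n)^{3/2}$. Hence
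\[
\|A\|_{\rm F}^2=\sum_{x\in\cR_0}\frac1{2w(x)+1}\le\sum_{x\in\cR}\frac1{2\lfloor\sqrt x\rfloor+1}+2\sum_{j=q}^{x_+-x_-}\frac1{2j+1}\le C\kappa+C\log\log n\le C\kappa.
\]

By definition, $nP(\cR^c)<2$, which is the third bound if $q=0$. If $q\ge1$, then $\lambda\ge\log^2n$, and $|\log(P(x+1)/P(x))|\le C\sqrt{(\log n)/\lambda}$ within distance $q$ of $\cR$. So the $q$ points just inside each end of $\cR$ have mass comparable to that of the $q$ points just outside. This proves \eqref{A}.

{\bf Moments of $U$.} Let $\theta=A(f\sqrt P)$ and $\Sigma$ be the mean and covariance of $AR_1$. Then
\[
\E U=n|\theta|_2^2,\qquad \Var U=4n\,\theta^\top\Sigma\theta+\tfrac{2n}{n-1}\|\Sigma\|_{\rm F}^2.
\]
If $Q/P\le M$ on $\cR$, then $\Sigma\preceq MAA^\top$, and \eqref{A} gives
\begin{equation}\label{varU}
\Var U\le CMn|\theta|_2^2+CM^2\kappa.
\end{equation}
Under the null, $\theta=0$ and $M=1$, so $U>\omega\sqrt\kappa$ has probability $O(\omega^{-2})$. The tail test has level at most $4/\omega$ by Markov's inequality. With Lemma~\ref{lem:bulk}, the overall level is $o(1)$.

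{\bf Reduction.} Under the alternative, we may assume that $\|\rho\|\le C\omega$, by Lemma~\ref{lem:bulk}. We may also assume that $nQ(I)\le2\omega(nP(I)\vee1)$ for the four sets $I$, since otherwise the tail test rejects with probability tending to one. Then $nQ(\cR^c)\le4\omega$, and $Q/P\le2\omega$ at some point $x\ge x_+$ and at some point $x\le x_-$. But $Q/P$ is a mixture of geometric sequences, hence convex, so $Q/P\le2\omega$ on all of $\cR$. By \eqref{phi} and \eqref{A},
\begin{equation}\label{Hchi}
\cH\le n\sum_{x\in\cR_0}f(x)^2P(x)+C\omega.
\end{equation}

{\bf Smoothing loses only a constant.} Let $x\in\cR_0$ and $1\le j\le w(x)$. The Cauchy--Schwarz inequality gives $g(x)^2\le g(x-j)g(x+j)$. Since $j\le\sqrt x$,
\[
\frac{P(x)^2}{P(x-j)P(x+j)}=\prod_{k=1}^j\frac{x+k}{x-j+k}\le\exp\Big(\frac{j^2}{x-j+1}\Big)\le e^{4/3}.
\]
So $F=g\sqrt P$ satisfies $F(x)\le C(F(x-j)+F(x+j))$. Averaging over $j$ shows that $F\le C\,AF$ on $\cR_0$. Now $f=g+\rho$ and $\|A\|_{\rm op}\le C$, so
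\[
\sum_{x\in\cR_0}f(x)^2P(x)\le C|AF|_2^2+2\|\rho\|^2/n\le C|\theta|_2^2+C\|\rho\|^2/n.
\]
With \eqref{Hchi}, this gives $\cH\le Cn|\theta|_2^2+C\omega^2$. The assumption on $\cH$ therefore forces $n|\theta|_2^2\ge\omega^2\sqrt\kappa$. By \eqref{varU} with $M=2\omega$, we get $\Var U=o((\E U)^2)$, and $U>\omega\sqrt\kappa$ with probability tending to one.

\subsection{Proof of Proposition~\ref{prp:env}}

By \eqref{N} and the definition of $\bar\varphi$,
\begin{equation}\label{dual}
N(t)=\max_{0\le s\le1}\frac{2\ip s{L_t}}{1+\|s\|^2},
\end{equation}
with the maximum attained at $s_t$. It follows that $N$ is continuous and $1\le N\le2n$. For the lower bound, take $s$ to be the indicator of one cell. Also,
\begin{equation}\label{st}
\|s_t\|\le1,\qquad \ip{s_t}{L_t}\ge N(t)/2,\qquad \int(L_t-N(t))_+\,d\mathsf P\le N(t).
\end{equation}
The score $s_t$ is nondecreasing in $x$ for $t>0$ and nonincreasing for $t<0$. So \eqref{dual} shows that $N$ is nondecreasing in $|t|$ on each half-line.

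\begin{lem}\label{lem:grid}
There is a set $\cT$ with $|\cT|\le C\sqrt{\log n}\,\log\log n$ such that, for every $|t|\ge1$, there are $t_0,t_1\in\cT$ with $s_t\le C(s_{t_0}+s_{t_1})+\mathbf 1_\cE$.
\end{lem}

\begin{proof}
Let $y=\log N$ and, for a given $(i,x)$, let $\ell(t)=\log L_t(i,x)$. Where $\mu=\mu_i(t)>0$, we have $\ell''=-2-2x/\mu$, and $\ell'$ has the sign of $x-\mu$.

{\bf Step 1: $y$ is nearly convex.} Fix $t\ne0$, and let $\pi$ be the probability measure proportional to $s_tL_t\mathsf P$. By \eqref{dual} and Jensen's inequality,
\[
y(t\pm\eta)-y(t)\ge\log\frac{\ip{s_t}{L_{t\pm\eta}}}{\ip{s_t}{L_t}}\ge\E_\pi[\ell(t\pm\eta)-\ell(t)].
\]
Add the two inequalities. In a cell with $\mu>0$, the second difference of $\ell$ is $2x\log(1-\eta^2/\mu)-2\eta^2$ for small $\eta$. In a cell with $\mu=0$, $\pi$ charges only $x=0$, and the second difference is at least $-2\eta^2$. If $\bar x_i$ denotes the mean of $x$ under $\pi$ given cell $i$, we obtain
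\[
\liminf_{\eta\to0}\frac{y(t+\eta)+y(t-\eta)-2y(t)}{\eta^2}\ge-2-2\max_{i:\mu_i(t)>0}\frac{\bar x_i}{\mu_i(t)}.
\]
For $t<0$, the score is nonincreasing, so $\bar x_i\le\mu_i(t)$. For $t>0$, note that $P_\mu(L_t\le1/2)\le1/2$, so $\E_\mu s_t\ge1/(4N)\ge1/(8n)$. The conditional law of $x$ is thus at most $8nP_\mu$, and $e^{\bar x_i}\le8ne^{(e-1)\mu}$ by Jensen's inequality. As $\mu\ge t^2$, this gives $\bar x_i/\mu\le2+\log(8n)/t^2$.

Let $D\le\sqrt{\log n}$ be one of $1,2,4,\dots$. A continuous function whose lower second symmetric derivative is nonnegative is convex. Hence $z(t)=y(t)+C(t/D)^2\log n$ is convex on $[D/2,4D]$ and on $[-4D,-D/2]$.

{\bf Step 2: the grid.} On those two intervals $|z|\le C\log n$. So the one-sided derivatives of $z$ are $O(D^{-1}\log n)$ on $[D,2D]$ and on $[-2D,-D]$. Cut these two at the multiples of $D/\sqrt{\log n}$, and wherever the right derivative of $z$ crosses a multiple of $\sqrt{\log n}/D$. This produces $O(\sqrt{\log n})$ pieces. On each piece, $z$ is at least its chord minus $1$. The same then holds for $y$, because $z-y$ is convex. Let $\cT$ be the set of all endpoints, over all $D$. It has the stated size.

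{\bf Step 3: domination.} Fix $(i,x)\notin\cE$ and a piece $J=[t_0,t_1]$ at scale $D$. Whenever $\ell''\ge-C D^{-2}\log n$ on $J$, the function $\ell$ is at most its chord plus $C$. Then $\ell-y$ exceeds its larger endpoint value by at most $C$, and $s_t\le C(s_{t_0}+s_{t_1})$ on $J$.

The condition holds if $t_0>0$, because $x\le2\lambda_i+2\log n$ and $\mu\ge\lambda_i\vee D^2$. It also holds if $t_1<0$ and $x\le\mu_i(t_0)$, because then $\ell$ is continuously differentiable with $\ell''\ge-4$ almost everywhere.

There remains the case $t_1<0$ and $x>\mu_i(t_0)$. Then $\ell$ is nondecreasing until $\mu$ reaches $x$. If that happens inside $J$, then $\ell'=0$ there and $\ell''\ge-4$ afterwards. As $|J|\le1$, in either case $\ell\le\ell(t_1)+2$ on $J$. Also $y\ge y(t_1)$ on $J$, so $s_t\le e^2s_{t_1}$.

Finally, let $t^*=\max\cT\ge\sqrt{\log n}$. Outside $\cE$ we have $\mu_i(-t^*)\le x\le\mu_i(t^*)$. For $|t|\ge t^*$, $L_t$ is therefore nonincreasing in $|t|$, while $N$ is nondecreasing. So $s_t\le s_{\pm t^*}$, with the sign of $t$.
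\end{proof}

{\bf Level.} By \eqref{st} and \eqref{chernoff}, $\|s\|^2\le2$ for every $s\in\cS$, and so $\|\bar s\|^2\le2|\cS|$. By Bernstein's inequality, each $S(s)$ exceeds $\log\log n$ with null probability at most $1/\log n$, and $|\cS|=o(\log n)$. Chebyshev's inequality handles $S(\bar s)$, and Lemma~\ref{lem:bulk} the bulk test.

{\bf Power.} By Lemma~\ref{lem:bulk}, we may assume that $\|\rho\|\le C\omega$. Let $s\in\cS\cup\{\bar s\}$, and let $\tau$ be its threshold. Then $\|s\|\le\sqrt2\,\tau/\omega$, so $\|s\|\|\rho\|\le C\tau$. Since $0\le s\le1$,
\[
\E_{H_1}S(s)\ge\ip sg-C\tau,\qquad \Var_{H_1}S(s)\le\ip{s^2}{1+f}\le2\tau^2/\omega^2+\ip sg+C\tau.
\]
If $\ip sg$ exceeds a large constant times $\tau$, the test rejects with probability tending to one. It remains to rule out the case where
\[
\ip{\bar s}g\le C\omega\sqrt{|\cS|}\qquad\text{and}\qquad\max_{s\in\cS}\ip sg\le C\log\log n.
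\]
Let $M=\int_{|t|>1}N(t)\,G(dt)$. By Lemma~\ref{lem:grid}, $\bar s\ge cs_t$ for all $|t|\ge1$. So the first bound and \eqref{st} give $M\le C\omega\sqrt{|\cS|}$. The second bound and Lemma~\ref{lem:grid} give $\ip{s_t}g\le C\log\log n$ for all $|t|\ge1$.

Write $g=g_1+g_2$, where $g_1=\int_{|t|>1}N(t)s_t\,G(dt)\le g$. Then $\int g_2\,d\mathsf P\le M$ by \eqref{st}, and
\[
\|g_1\|^2\le\ip{g_1}g=\int_{|t|>1}N(t)\ip{s_t}g\,G(dt)\le CM\log\log n.
\]
By \eqref{phi},
\[
\cH\le\int\varphi(|f|)\,d\mathsf P\le C\Big(\|\rho\|^2+\|g_1\|^2+\int g_2\,d\mathsf P\Big)\le C(\log n)^{1/4}(\log\log n)^{7/4}.
\]
This contradicts the assumption on $\cH$.

\section{The one-sided setting}\label{sec:one}

Suppose now that $X_i\sim(1-\eps)P_{\lambda_i}+\eps P_{\lambda_i'}$. Propositions~\ref{prp:info}, \ref{prp:lower}(a), \ref{prp:score} and \ref{prp:adapt} remain true with
\[
\psi_i=\E_{\lambda_i}\varphi\big(\eps|L_{\lambda_i,\lambda_i'}-1|\big)
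\]
and the single score $s_i=\eps(L_{\lambda_i,\lambda_i'}-1)\wedge1$.

Indeed, $H_i^2\asymp\psi_i$ by \eqref{phi}. At $(\eps,\Delta)$, the score has shift $\psi_i$, and second moment at most $2\psi_i$ under both hypotheses. It is nondecreasing, so $S(s)$ is stochastically increasing in the true fraction and effects. These facts replace Lemma~\ref{lem:scores}. The proof of Proposition~\ref{prp:lower}(a) is unchanged, since $\psi_i\ge T(\eps,\lambda_i,\lambda_i')$. Propositions~\ref{prp:chi} and~\ref{prp:env} already allow $G$ to be one-sided.

\section{Discussion}\label{sec:disc}

One criterion governs the sparse Poisson means model at all count levels, and the cost of ignorance about the alternative can be measured on the same scale. It is $\log\log n$ for an unknown fraction and amplitude. It is about $(\log n)^{1/4}$ for an unknown mixing distribution, which can spread its information thinly over about $\kappa_n$ nearly orthogonal directions.

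Three questions remain. For unequal means and arbitrary $G$, Proposition~\ref{prp:env} matches the worst-case lower bound only up to a factor $(\log\log n)^2$, and we have not determined the exact order for each vector of means. We have not identified the leading constants, and have not studied the tests numerically. Finally, we do not know whether some version of the higher criticism attains the rates obtained here.

\end{document}
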